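\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Mag}[1]{\chi(#1\text{-}\mathrm{mod})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Magnitude of module categories by counting homomorphisms}
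\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnitude, almost split sequence, biserial algebra, Dynkin quiver, self-injective algebra, Coxeter number}
\subjclass[2020]{16G10, 16G70}

\begin{document}

\begin{abstract}
We give simpler proofs of the formulas of B{\o}rve, Horiatakis and Kalck for the magnitude of the module category of a representation-finite bound path algebra that is biserial, hereditary, of radical square zero, or self-injective. The biserial formula comes from the fact that a string has one more vertex than it has edges. The hereditary and self-injective formulas come from one averaging argument. The number of indecomposables over a self-injective algebra, which the original proof takes from covering theory, is found by evaluating a determinant in two ways. The results hold over any field.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Magnitude} is Leinster's extension of the Euler characteristic to enriched categories \cite{Lei08,Lei13}. For a linear category with finitely many objects, it is the sum of the entries of the inverse of the matrix of Hom-dimensions, when this inverse exists. Chuang--King--Leinster studied it for the indecomposable projective modules over a finite-dimensional algebra \cite{CKL16}. B{\o}rve--Horiatakis--Kalck then applied it to all indecomposable modules over a representation-finite algebra $\Lambda$, and called the result the \emph{magnitude of the module category}, written $\Mag{\Lambda}$ \cite{BHK26}.

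The aim of this note is to reprove the three main theorems of \cite{BHK26} by simpler means. In the statements, $k$ is any field, $\Lambda$ is a representation-finite bound path $k$-algebra with $n$ simple modules, and $h_T$ is the Coxeter number of a Dynkin quiver $T$.

\begin{theorem*}[Theorem~\ref{thm:biserial} and Corollary~\ref{cor:nakayama}]
If $\Lambda$ is (special) biserial, then $\Mag{\Lambda}=n$. This covers string algebras, Nakayama algebras and local algebras.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:dynkin} and Corollary~\ref{cor:radsq}]
Every Dynkin quiver $Q$ satisfies $\Mag{kQ}=h_Q-1$. If $\Lambda$ has radical square zero, and $C$ runs through the components of its separating quiver, then
\[\Mag{\Lambda}=n+\sum_C(h_C-|C_0|-1).\]
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:selfinj}]
Suppose that $\Lambda$ is self-injective, connected and not semisimple. Write its stable Auslander--Reiten quiver as an admissible quotient of $\Z T$, with $T$ Dynkin. Then
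\[\Mag{\Lambda}=n\left(2\,\frac{h_T-1}{|T_0|}-1\right).\]
\end{theorem*}

The proofs in \cite{BHK26} rest on detailed descriptions of Auslander--Reiten quivers. For biserial algebras they use the rejection lemma, bounds on the number of middle terms, and the list in \cite{BR87} of almost split sequences with indecomposable middle term. For Dynkin quivers they use cluster categories to change the orientation, and treat type $A$ apart from types $D$ and $E$. For self-injective algebras they use Riedtmann's description of the admissible groups \cite{Rie80}, and they quote from \cite{BLR81} a formula equivalent to the existence of exactly $n(h_T-1)$ non-projective indecomposables. Enomoto has since proved the conjecture of \cite{BHK26} over algebraically closed fields: $\Mag{\Lambda}\ge n$, with equality exactly for special biserial algebras \cite{Eno26}. His argument passes through representations of posets and standard forms. We do not reprove that conjecture.

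Our proofs use none of these tools. They come from three observations.
\begin{enumerate}
\item On a string module, the dimension minus the sum of the ranks of the arrows is $1$. This identity is already a co-weighting, and its total weight is visibly $n$.
\item The average valency of a finite free quotient of $\Z T$ is that of the tree $T$, whatever the group and the orientation.
\item Let $a_i$ and $b_i$ be the depths of the maps $P_i\to S_i$ and $S_i\to I_i$ in the radical of the module category. Then the number of non-projective indecomposables is $\frac12\sum_i(a_i+b_i)$.
\end{enumerate}
For self-injective algebras, a positive eigenvector of $T$ shows that $a_i=b_i=h_T-1$. We therefore prove the count quoted from \cite{BLR81}, and this takes up most of Section~\ref{sec:selfinj}. The depths in (3) were used by Chaio to find the nilpotency index of the radical \cite{Cha12}. We are not aware of an earlier source for the identity (3).

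Besides basic Auslander--Reiten theory, we quote the list of indecomposables over a special biserial algebra, two standard properties of the Coxeter number, Happel's description of the derived category of a Dynkin quiver, the separation functor, and the radical layers theorem of Igusa--Todorov. Each is stated where it is needed.

\textbf{Structure of the paper.}
Section~\ref{sec:weight} expresses magnitude through almost split sequences, and Section~\ref{sec:average} contains the averaging argument. The three theorems are proved over algebraically closed fields in Sections~\ref{sec:biserial}, \ref{sec:dynkin} and \ref{sec:selfinj}. Section~\ref{sec:fields} carries them over to all fields.

\textbf{Notation and conventions.}
The field $k$ is algebraically closed until Section~\ref{sec:fields}, unless we say otherwise. The algebra $\Lambda=kQ/I$ is representation-finite, with $I$ admissible and $n=|Q_0|$. Modules are finite-dimensional left modules, and the path $ba$ is $a$ followed by $b$. The simple, projective and injective indecomposables at a vertex $i$ are $S_i$, $P_i=\Lambda e_i$ and $I_i$. We fix a set $\ind\Lambda$ of representatives of the indecomposables. Its cardinality is $N$, and $A$ is the number of arrows in the Auslander--Reiten quiver.

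\section{Magnitude and almost split sequences}\label{sec:weight}

A \emph{virtual module} is a formal linear combination $W$ of elements of $\ind\Lambda$, and $|W|$ denotes the sum of its coefficients. We identify a module with the sum of its indecomposable summands, and extend $\pair{X}{Y}=\dim_k\Hom_\Lambda(X,Y)$ bilinearly.

\begin{definition}[\cite{BHK26}]
The number $\Mag{\Lambda}$ is the sum of the entries of $\mathbf Z^{-1}$, where $\mathbf Z=(\pair{X}{Y})_{X,Y\in\ind\Lambda}$.
\end{definition}

For $X\in\ind\Lambda$, let $E_X\to X$ be the minimal right almost split map. Its kernel is $\tau X$. If $X$ is projective, this means $E_X=\rad X$ and $\tau X=0$. The multiplicity of $Y$ in $E_X$ is the number of arrows $Y\to X$.

The formula in the next lemma is due to \cite{BHK26}. Its proof is the classical inversion of $\mathbf Z$ by almost split sequences, as in \cite{Aus84} and \cite{Eno26}.

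\begin{lemma}\label{lem:basic}
The matrix $\mathbf Z$ is invertible, and the following hold.
\begin{enumerate}
\item $\Mag{\Lambda}=2N-A-n$.
\item There is a unique rational virtual module $W$ with $\pair WX=1$ for all $X\in\ind\Lambda$, called the \emph{co-weighting}. It satisfies $\Mag{\Lambda}=|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M,X\in\ind\Lambda$, the exact sequence $0\to\Hom(M,\tau X)\to\Hom(M,E_X)\to\rad(M,X)\to0$ gives $\pair{M}{X-E_X+\tau X}=\delta_{M,X}$. So the virtual modules $X-E_X+\tau X$ are the columns of $\mathbf Z^{-1}$. Their coefficients add up to $N-A+(N-n)$, which proves (1). In (2), $W$ is the row vector $(1,\dots,1)\mathbf Z^{-1}$.
\end{proof}

\section{Averages over translation quivers}\label{sec:average}

Let $T$ be a finite oriented tree. The translation quiver $\Z T$ has vertex set $\Z\times T_0$, arrows $(d,x)\to(d,y)\to(d+1,x)$ for each arrow $x\to y$ of $T$, and translation $\tau(d,x)=(d-1,x)$. For $z=(d,x)$, let $\val(z)$ be the valency of $x$ in $T$. This is also the number of arrows ending at $z$. Automorphisms of $\Z T$ are required to commute with $\tau$.

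A group $G$ of automorphisms is \emph{admissible} if, for each vertex $z$, no orbit contains two vertices among $z$ and its immediate predecessors, or two among $z$ and its immediate successors. Such a group acts freely. Indeed, an element fixing $z$ fixes the neighbours and the $\tau$-translates of $z$, and hence all vertices.

\begin{lemma}\label{lem:average}
Let $G$ act freely on $\Z T$ by automorphisms, with a finite number $m$ of vertex orbits. Then the sum of $\val$ over a set of orbit representatives is $2m(|T_0|-1)/|T_0|$.
\end{lemma}
\begin{proof}
As $T$ is a tree, there is a function $\varepsilon\colon T_0\to\Z$ that increases by $1$ along each arrow. Then $\hgt(d,x)=2d+\varepsilon(x)$ increases by $1$ along the arrows of $\Z T$, and decreases by $2$ under $\tau$. So each $g\in G$ shifts $\hgt$ by a constant $\varphi(g)$, and $\varphi\colon G\to\Z$ is a homomorphism. Since $m$ is finite, its image is $e\Z$ for some $e>0$.

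The finite set $\{z:0\le\hgt(z)<2e\}$ meets every $\tau$-orbit in $e$ vertices, and every $G$-orbit in $2|\ker\varphi|$ vertices. The function $\val$ is constant on orbits of both kinds. Hence its average over the $G$-orbits equals its average over $T_0$, which is $2(|T_0|-1)/|T_0|$.
\end{proof}

We need the following classical facts about the Coxeter number.

\begin{proposition}\label{prop:coxeter}
Let $T$ be a Dynkin quiver.
\begin{enumerate}
\item {\upshape(\cite{Gab72}, \cite[VI, \S1.11]{Bou68})} The algebra $kT$ has $|T_0|h_T/2$ indecomposable modules.
\item {\upshape(\cite[\S1.4]{GHJ89})} The adjacency matrix of the underlying graph of $T$ has a positive eigenvector, unique up to scaling, and its eigenvalue is $2\cos(\pi/h_T)$.
\end{enumerate}
\end{proposition}

\section{Biserial algebras}\label{sec:biserial}

An algebra is \emph{special biserial} if it has a presentation $kQ/I$ with two properties. At most two arrows start, and at most two end, at each vertex. For each arrow $a$, at most one arrow $b$ has $ba\notin I$, and at most one arrow $c$ has $ac\notin I$. For representation-finite algebras, this is equivalent to being biserial \cite{SW83}.

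\begin{proposition}[{\cite[\S2]{WW85}, see also \cite[\S3]{BR87}}]\label{prop:strings}
Over a representation-finite special biserial algebra, each indecomposable is a string module or a non-uniserial projective-injective module.
\end{proposition}

A string module has a basis $z_0,\dots,z_s$ on which each arrow acts as a partially defined injection, killing the remaining basis vectors. There are exactly $s$ equations $az=z'$ with $a$ an arrow and $z,z'$ basis vectors, one for each pair of neighbours $z_{j-1},z_j$. Writing $\rk_p(X)=\dim_k pX$ for $p\in\Lambda$, we get
\begin{equation}\label{eq:string}
\dim_kX-\sum_{a\in Q_1}\rk_a(X)=1\qquad\text{for every string module $X$.}
\end{equation}

\begin{theorem}\label{thm:biserial}
If $\Lambda$ is (special) biserial, then $\Mag{\Lambda}=n$.
\end{theorem}
\begin{proof}
For $p\in\rad P_i$, the kernel of $p$ acting on $e_iX$ is $\Hom(P_i/\Lambda p,X)$. Hence
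\[\rk_p=\pair{W_p}{-},\qquad\text{where } W_p=P_i-P_i/\Lambda p.\]
Both $P_i$ and $P_i/\Lambda p$ have simple top, so $|W_p|=0$. On the other hand, $\dim_k=\pair{\Lambda}{-}$ and $|\Lambda|=n$. By Lemma~\ref{lem:basic}(2), it is enough to write the constant function $1$ on $\ind\Lambda$ as $\dim_k$ plus a rational combination of such functions $\rk_p$.

Equation \eqref{eq:string} does this except at some non-simple projective-injective modules $P_i$. For such a module, take $0\ne p\in\soc P_i$. If $\rk_p(X)\neq0$, then some map $P_i\to X$ is non-zero on the simple socle of $P_i$. This map is injective, so it splits. Thus $\rk_p$ is non-zero at $P_i$ and vanishes on the rest of $\ind\Lambda$. Adding a multiple of it corrects the value at $P_i$ and changes no other value.
\end{proof}

\begin{corollary}\label{cor:nakayama}
If $\Lambda$ is a string algebra, a Nakayama algebra or a local algebra, then $\Mag{\Lambda}=n$.
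\end{corollary}
\begin{proof}
String and Nakayama algebras are special biserial. If $\Lambda$ is local, then $Q$ has at most one loop, because $k\langle x,y\rangle/(x,y)^2$ is representation-infinite. So $\Lambda$ is Nakayama.
\end{proof}

\begin{example}
For the path algebra of $1\xrightarrow{a}2\xrightarrow{b}3$, the proof gives the co-weighting $\Lambda-(P_1-S_1)-(P_2-S_2)=S_1+S_2+S_3$. This says that each indecomposable has simple socle.
\end{example}

\section{Dynkin quivers and algebras of radical square zero}\label{sec:dynkin}

Let $Q$ be a Dynkin quiver. We use the following facts about $\mathcal D=\mathcal D^b(kQ\text{-mod})$ from \cite[\S\S I.4--I.5]{Hap88}. The indecomposable objects are the shifts of the indecomposable modules. The Auslander--Reiten quiver is $\Z Q^{\mathrm{op}}$, with $P_i$ at the vertex $(0,i)$. Almost split sequences of modules give almost split triangles.

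\begin{theorem}\label{thm:dynkin}
If $Q$ is a Dynkin quiver, then $\Mag{kQ}=h_Q-1$.
\end{theorem}
\begin{proof}
Put $h=h_Q$, so that $2N=nh$. The shift acts freely on $\Z Q^{\mathrm{op}}$, and $\ind kQ$ is a set of orbit representatives. By Lemma~\ref{lem:average}, the number of arrows of $\mathcal D$ that end at a module is $2N(n-1)/n=h(n-1)$.

At a non-projective module, as many arrows end in $\mathcal D$ as in the module category. At the projectives, $2|Q_1|$ arrows end in $\mathcal D$, but only $|\rad kQ|=|Q_1|=n-1$ end in the module category. Therefore $A=(h-1)(n-1)$, and
\[\Mag{kQ}=2N-A-n=nh-(h-1)(n-1)-n=h-1.\qedhere\]
\end{proof}

Now suppose that $\Lambda=kQ/I$ has radical square zero. Its \emph{separating quiver} $Q_{\mathrm{sep}}$ has vertices $i^-$ and $i^+$ for $i\in Q_0$, and one arrow $i^-\to j^+$ for each arrow $i\to j$. Put $H=kQ_{\mathrm{sep}}$. For a $\Lambda$-module $X$, let $FX$ be the $H$-module with $e_i(X/\rad X)$ at $i^-$ and $e_i\rad X$ at $i^+$.

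By \cite[\S X.2]{ARS95}, the functor $F$ is full, and it kills exactly the maps $X\to Y$ with image in $\rad Y$. It also identifies $\ind\Lambda$ with the complement in $\ind H$ of the simple projectives $S_{i^+}$. In particular, the components of $Q_{\mathrm{sep}}$ are Dynkin, and
\begin{equation}\label{eq:sep}
\pair XY=\pair{FX}{FY}+\pair{X}{\rad Y}.
\end{equation}

\begin{corollary}\label{cor:radsq}
If $\Lambda$ has radical square zero, then $\Mag{\Lambda}=n+\sum_C(h_C-|C_0|-1)$, where $C$ runs through the components of $Q_{\mathrm{sep}}$.
\end{corollary}
\begin{proof}
Write the co-weighting of $H$ as $FW+\sum_ic_iS_{i^+}$, with $W$ a virtual $\Lambda$-module. No $FX$ has a non-zero map to $S_{i^+}$, so pairing with $S_{i^+}$ gives $c_i=1$. Pairing with $FY$, for $Y\in\ind\Lambda$, now gives $\pair{FW}{FY}=1-\dim_k\rad Y$. By \eqref{eq:sep},
\[\pair WY=1-\dim_k\rad Y+\pair W{\rad Y}.\]
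This equals $1$ when $Y$ is simple. Since $\rad Y$ is always semisimple, it then equals $1$ for every $Y\in\ind\Lambda$. Thus $W$ is the co-weighting of $\Lambda$, and $\Mag{\Lambda}=\Mag{H}-n$.

The matrix $\mathbf Z$ of $H$ is block diagonal, so $\Mag{H}=\sum_C(h_C-1)$ by Theorem~\ref{thm:dynkin}. Finally, $\sum_C|C_0|=2n$.
\end{proof}

\section{Self-injective algebras}\label{sec:selfinj}

\subsection{Counting indecomposables}

Self-injectivity is not assumed in this subsection. The radical of the module category is nilpotent, since $\Lambda$ is representation-finite. So we may refine $\pair XY$ to the polynomial
\[\pair XY_q=\sum_{j\ge0}q^j\dim_k\bigl(\rad^j(X,Y)/\rad^{j+1}(X,Y)\bigr),\]
where $\rad^j=\Hom$ for $j\le0$. We extend this pairing bilinearly to virtual modules with polynomial coefficients. The next two statements hold over any field.

\begin{proposition}[{Radical layers theorem \cite{IT84}, see also \cite{Iya05}}]\label{prop:IT}
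For an almost split sequence $0\to\tau X\to E_X\to X\to0$, a module $M$ and $j\ge0$, the induced sequences
\begin{gather*}
0\to\rad^{j-1}(M,\tau X)\to\rad^{j}(M,E_X)\to\rad^{j+1}(M,X)\to0,\\
0\to\rad^{j-1}(X,M)\to\rad^{j}(E_X,M)\to\rad^{j+1}(\tau X,M)\to0
\end{gather*}
are exact.
\end{proposition}

For $X\in\ind\Lambda$, put $r_X=X-qE_X+q^2\tau X$ and $d_X=\dim_k(\End X/\rad\End X)$. Over an algebraically closed field, $d_X=1$.

\begin{corollary}
For $M,X\in\ind\Lambda$ we have
\begin{align}
\pair{M}{r_X}_q&=\delta_{M,X}\,d_M,\label{eq:right}\\
\pair{\tau X-qE_X+q^2X}{M}_q&=\delta_{\tau X,M}\,d_M\qquad\text{if $X$ is not projective.}\label{eq:left}
\end{align}
\end{corollary}
\begin{proof}
The first sequence in Proposition~\ref{prop:IT} is also exact for projective $X$, because every radical map into $X$ factors uniquely through $\rad X$. Comparing dimensions in the sequences for $j$ and $j+1$ shows that the coefficient of $q^{j+1}$ vanishes on the left of both identities. The constant terms are as stated.
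\end{proof}

The spaces $\Hom(P_i,S_i)$ and $\Hom(S_i,I_i)$ are one-dimensional. We may therefore define the \emph{depths} $a_i,b_i\ge0$ by
\[\pair{P_j}{S_i}_q=\delta_{i,j}\,q^{a_i},\qquad\pair{S_i}{I_j}_q=\delta_{i,j}\,q^{b_i}.\]
The following proof begins with the argument that graded Cartan determinants equal $1$, which goes back to \cite{Wil83} and \cite{IT84}.

\begin{proposition}\label{prop:depth}
We have $2(N-n)=\sum_{i\in Q_0}(a_i+b_i)$.
\end{proposition}
\begin{proof}
Let $\mathbf Z(q)=(\pair XY_q)_{X,Y\in\ind\Lambda}$. By \eqref{eq:right}, it has an inverse over $\Z[q]$. Since $\mathbf Z(0)$ is the identity matrix, $\det\mathbf Z(q)=1$.

Let $\mathbf B$ be the $N\times N$ matrix whose columns are the $r_X$ with $X$ non-projective, together with the $S_i$. Multiplication by $\mathbf Z(q)$ turns the column $r_X$ into the unit vector at $X$, by \eqref{eq:right}. Only the projective rows and the simple columns then contribute to the determinant, so
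\[\det\mathbf B=\pm\det\bigl(\pair{P_j}{S_i}_q\bigr)=\pm q^{\sum a_i}.\]
Now multiply by the transpose of $\mathbf Z(q^{-1})$ instead. Since $r_X=q^2(\tau X-q^{-1}E_X+q^{-2}X)$, identity \eqref{eq:left} shows that the column $r_X$ becomes $q^2$ times the unit vector at $\tau X$. The modules $\tau X$ are precisely the non-injective indecomposables, so
\[\det\mathbf B=\pm q^{2(N-n)}\det\bigl(\pair{S_i}{I_j}_{q^{-1}}\bigr)=\pm q^{2(N-n)-\sum b_i}.\]
Compare the exponents.
\end{proof}

\begin{example}
For $k[x]/(x^\ell)$, both depths are $\ell-1$, and there are $\ell-1$ non-projective indecomposables.
\end{example}

\subsection{The magnitude formula}

Let $\Lambda$ be self-injective, connected and not semisimple. Then no simple module is projective. Each indecomposable projective $P$ is incident to exactly two arrows, namely $\rad P\to P\to P/\soc P$, and their other endpoints are non-projective. Deleting the projectives leaves the stable Auslander--Reiten quiver.

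Suppose that this quiver is $\Z T/G$, with $T$ Dynkin and $G$ admissible. Such $T$ and $G$ exist by \cite{Rie80}, and we need no further information about $G$. Put $h=h_T$ and $\theta=\pi/h$. The recursion in the next proof is familiar from the Hilbert series of preprojective algebras \cite{MOV06}.

\begin{lemma}\label{lem:depth}
For every vertex $i$, we have $a_i=b_i=h-1$.
\end{lemma}
\begin{proof}
View the eigenvector of Proposition~\ref{prop:coxeter}(2) as a function on the $\tau$-orbits of $\Z T$. The group $G$ permutes these orbits by graph automorphisms of $T$, and these fix the eigenvector by its uniqueness. We obtain a positive, $\tau$-invariant function $v$ on the non-projective indecomposables. The sum of $v$ over the non-projective immediate successors of $Y$ is $2\cos\theta\cdot v(Y)$.

Let $X$ run through the non-projective and $P$ through the projective indecomposables, and put
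\[V=\sum_Xv(X)\,X,\qquad U=\sum_Pv(P/\soc P)\,P.\]
Then $\sum_Xv(X)\,\tau X=V$ and $\sum_Xv(X)\,E_X=2\cos\theta\cdot V+U$. Hence
\[\sum_Xv(X)\,r_X=(1-2q\cos\theta+q^2)V-qU=\sum_Xv(X)\,(\tau X-qE_X+q^2X).\]
Pair this with $S_i$ on the left using \eqref{eq:right}, or on the right using \eqref{eq:left}. With $c=b_i$ in the first case and $c=a_i$ in the second, we get
\[(1-2q\cos\theta+q^2)f(q)=\alpha+\beta q^{c+1},\qquad\alpha,\beta>0.\]
Here $f$ is $\pair{S_i}{V}_q$ or $\pair{V}{S_i}_q$, so it is a polynomial with non-negative coefficients.

The left side vanishes at $q=\exp(\sqrt{-1}\,\theta)$. Thus $q^{c+1}$ is a negative real number there, which forces $c+1\ge h$. If $c+1>h$, then $f$ agrees up to degree $h$ with
\[\frac{\alpha}{1-2q\cos\theta+q^2}=\alpha\sum_{j\ge0}\frac{\sin((j+1)\theta)}{\sin\theta}\,q^j.\]
The coefficient of $q^h$ in this series is $-\alpha<0$, a contradiction.
\end{proof}

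\begin{theorem}\label{thm:selfinj}
With $\Lambda$ and $T$ as above,
\[\Mag{\Lambda}=n\left(2\,\frac{h_T-1}{|T_0|}-1\right).\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:depth} and Lemma~\ref{lem:depth}, the stable quiver has $m=N-n=n(h-1)$ vertices. By Lemma~\ref{lem:average}, it has $2m-2m/|T_0|$ arrows. The projectives add $n$ vertices and $2n$ arrows. Therefore
\[\Mag{\Lambda}=2(m+n)-\left(2m-\frac{2m}{|T_0|}+2n\right)-n=\frac{2m}{|T_0|}-n.\qedhere\]
\end{proof}

\section{Arbitrary fields}\label{sec:fields}

Let $k$ now be any field, with algebraic closure $K$, and write $(-)^K=K\otimes_k-$. We first check that indecomposables cannot split over $K$.

\begin{lemma}\label{lem:split}
We have $d_X=1$ for all $X\in\ind\Lambda$.
\end{lemma}
\begin{proof}
The radical layers of $\Hom(M,X)$ are vector spaces over the residue division algebras of both $M$ and $X$. So $\pair MX_q$ is divisible by $d_M$ and by $d_X$. By \eqref{eq:right}, the matrix $\mathbf R$ with columns $r_X$ is therefore invertible over $\Z[q]$.

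Suppose that the set $\mathcal U=\{X: p\text{ divides }d_X\}$ is non-empty for some prime $p$. It contains no projective, since $\Lambda$ is a bound path algebra. As $d_{\tau X}=d_X$, it is permuted by $\tau$. Let $X\in\mathcal U$ and $M\notin\mathcal U$, and let $\mu$ be the multiplicity of $M$ in $E_X$. By \eqref{eq:right}, $\mu d_M$ is the linear coefficient of $\pair MX_q$, so $p$ divides $\mu$.

Thus $\mathbf R$ is block triangular modulo $p$, and its $\mathcal U\times\mathcal U$ block is invertible over $\mathbb F_p[q]$. But this block has degree $2$ in $q$, with a permutation matrix as leading coefficient. Its determinant has degree $2|\mathcal U|>0$, a contradiction.
\end{proof}

\begin{proposition}
The assignment $X\mapsto X^K$ is a bijection $\ind\Lambda\to\ind\Lambda^K$ that preserves Hom-dimensions and the Auslander--Reiten quiver with its translation. Consequently, the three theorems of the introduction hold over $k$.
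\end{proposition}
\begin{proof}
Extension of scalars commutes with $\Hom$. Let $L=\bigoplus_{X\in\ind\Lambda}X$ and $\Gamma=\End L$. By Lemma~\ref{lem:split}, $\Gamma/\rad\Gamma\cong k^N$. So $(\rad\Gamma)^K$ is the radical of $\Gamma^K=\End L^K$, with quotient $K^N$. Hence the modules $X^K$ are indecomposable and pairwise non-isomorphic.

The exact sequences
\[0\to\Hom(L,\tau X)\to\Hom(L,E_X)\to\rad(L,X)\to0\]
stay exact over $K$, so $\Gamma^K$ has global dimension at most $2$. We now use an argument of Auslander \cite{Aus71}. Let $Y$ be any $\Lambda^K$-module. The injectives lie in $\add L^K$, so $\Hom(L^K,Y)$ is the kernel of a map between projective $\Gamma^K$-modules, and is therefore projective. As $L^K$ is a generator, $\Hom(L^K,-)$ is fully faithful, and so $Y\in\add L^K$. This proves the bijection. The displayed sequences now show that almost split sequences extend to almost split sequences. Radicals of projectives extend as well.

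In particular, $\Mag{\Lambda}=\Mag{\Lambda^K}$. The algebra $\Lambda^K=KQ/I^K$ has the same quiver as $\Lambda$, and it inherits each hypothesis of the three theorems. For biseriality, note that uniserial modules stay uniserial, because their radical layers are one-dimensional.
\end{proof}

\end{document}
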